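# Optimal quantum solution to the N-player Kolkata restaurant problem using entangled qudits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Kolkata restaurant problem with a shared GHZ state is solved for any number of players. With $N$ players and $N$ restaurants, the best symmetric strategy exceeds the classical payoff by exactly $(N-1)/N^{N-1}$ for odd $N$ and $1/N^{N-1}$ for even $N$. The optimum is taken over all local measurements and all local dimensions, and it is reached at a Nash equilibrium. One formula covers every payoff rule that does not reward crowding. For odd $N$, the optimal strategies on $N$-level systems are exactly the Butson Hadamard matrices, and no initial state that contains the classical game does better.

## 1 Introduction

Quantum game theory began with the penny-flip game of Meyer [1] and the Prisoner's dilemma of Eisert, Wilkens and Lewenstein [2]. Benjamin and Hayden showed that entanglement doubles the payoff in the four-player minority game [3], and Chen et al. extended their solution to $N$ players [4]; see also [5]. These games offer two choices.

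Sharif and Heydari took the step to three choices [6]. They found that three players sharing a GHZ state of qutrits can raise their payoff in the Kolkata restaurant problem from $4/9$ to $2/3$. They checked the equilibrium by a local derivative test in a six-parameter family of unitaries, and proposed their model as a step towards $N$ players and $N$ choices. Later work varied the initial state numerically [7] and added decoherence [8]. That work, and the review [9], remain at three players and three choices.

Outside this model, the antisymmetric state seats every player, as Yarlagadda observed [10]. It is set aside in [6], where the quantum game is required to contain the classical one. We keep that requirement, and show that it leaves only states of GHZ type.

We determine the optimal payoff for all $N$. Our strategies cancel amplitudes by roots of unity, an idea used for qubits in [3, 4] and in the leader election algorithm of Tani, Kobayashi and Matsumoto [11]. The main work lies in the matching upper bound. To our knowledge, the optimum was not previously known for more than three players with more than two choices.

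### 1.1 Kolkata restaurant problem

Each of $N\ge3$ players picks one of $n\ge2$ restaurants, without communicating. A player who meets $j$ others at her restaurant receives $f(j)$. Three rules are of particular interest.

- The *unique-choice rule* of [6] has $f(0)=1$ and $f(j)=0$ otherwise.
- The *threshold rule* with capacity $c$ has $f(j)=1$ for $j<c$ and $f(j)=0$ otherwise.
- The *lottery rule* with $c$ seats has $f(j)=\min\{1,c/(j+1)\}$. The case $c=1$ is the original problem [12].

### 1.2 The model

The game is played once. As in [6], the players cannot agree on roles, so all use the same strategy. If every other player visits a given restaurant independently with probability $m$, a visit there is worth

$$b(m)=\sum_{j=0}^{N-1}\binom{N-1}{j}f(j)\,m^j(1-m)^{N-1-j}.$$

Uniform randomization earns $E^c=b(1/n)$. Let $\Delta$ be the coefficient of $m^{N-1}$ in $b$:

$$\Delta=\sum_{j=0}^{N-1}(-1)^{N-1-j}\binom{N-1}{j}f(j).$$

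For $1\le c\le N-1$, the threshold rule has $\Delta=(-1)^{N-c}\binom{N-2}{c-1}$, and the lottery rule has $1/N$ times this value. The unique-choice rule has $\Delta=(-1)^{N-1}$.

Our upper bound holds under either of two assumptions.

- **(A)** $f$ is non-increasing and $n\ge N$.
- **(B)** The total payoff $F(K)=Kf(K-1)$ of a restaurant with $K$ visitors, with $F(0)=0$, is concave on $\{0,\dots,N\}$. Here $n$ is arbitrary.

All three rules satisfy (A) when $n\ge N$, and the lottery rule always satisfies (B). Under either assumption, Lemma 4 below shows that $E^c$ is the best symmetric classical payoff, even with public randomness. The quantum payoff is governed by

$$E^{*}=E^c+\frac{\max\{(n-1)\Delta,\,-\Delta\}}{n^{N-1}}. \tag{1}$$

Table 1 lists some values. Its first entry is the result of [6].

| $N=n$ | unique choice | threshold, $c=2$ | lottery, $c=1$ |
|---|---|---|---|
| 3 | $4/9\to 6/9$ | $8/9\to 1$ | $19/27\to 21/27$ |
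| 4 | $27/64\to 28/64$ | $54/64\to 60/64$ | $175/256\to176/256$ |
| 5 | $256/625\to260/625$ | $512/625\to515/625$ | $2101/3125\to2105/3125$ |

*Table 1: The classical optimum $E^c$ and the quantum optimum $E^*$.*

## 2 Qudits and Hadamard matrices

A qudit has Hilbert space $\mathbb C^d$ with basis $|0\rangle,\dots,|d-1\rangle$. A *strategy* is a measurement $M=(M_0,\dots,M_{n-1})$ with $M_a\succeq0$ and $\sum_aM_a=I$. Outcome $a$ sends the player to restaurant $a$. This includes mixed strategies and the use of ancillas.

When $d=n$, applying a unitary $U$ and measuring in the computational basis gives

$$(M_a)_{kl}=\overline{U_{ak}}\,U_{al}.$$

We call $U$ *flat* if all its entries have modulus $n^{-1/2}$.

Throughout we write

$$y=1-m,\qquad u=m/y,\qquad \nu=(N-2)/2 .$$

Let $0\preceq X\preceq I$ have diagonal entries $m_k$, and put $y_k=1-m_k$. The $2\times2$ minors of $X$ and $I-X$, and the inequality $X^2\preceq X$, give for $k\ne l$

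$$|X_{kl}|^2\le m_km_l,\qquad |X_{kl}|^2\le y_ky_l,\qquad \sum_{l\ne k}|X_{kl}|^2\le m_ky_k. \tag{2}$$

By the Schur product theorem, the matrix of entrywise powers $(X_{kl})^N$ is positive semidefinite. We abbreviate these entries as $X_{kl}^N$.

A *Butson matrix* in $\mathrm{BH}(n,N)$ is an $n\times n$ matrix $H$ of $N$th roots of unity with $H^\dagger H=nI$. The Fourier matrix $(\omega^{ak})$, with $\omega=e^{2\pi i/n}$, is one whenever $n$ divides $N$. Kronecker products of such matrices are again Butson matrices, and $\mathrm{BH}(2p,p)$ is non-empty for every prime $p$ [13].

## 3 The scheme

A referee distributes an $N$-qudit state, and each player measures her own part. We say that a state is of *GHZ type* if

$$\rho=\sum_{k,l=0}^{d-1}r_{kl}\,|k\cdots k\rangle\langle l\cdots l|$$

for some density matrix $r$. The maximally entangled state $\mathrm{GHZ}_d$ has $r_{kl}=1/d$. Several copies of GHZ states form a single one with larger $d$.

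Following [6], a state with $d=n$ *contains the classical game* if there are unitaries $s_0,\dots,s_{n-1}$ with the following property: every profile $(s_{a_1},\dots,s_{a_N})$ gives each player, in expectation, her classical payoff at $(a_1,\dots,a_N)$. States of GHZ type have this property, with the cyclic shifts as the $s_a$. The converse also holds.

**Proposition 1.** *Consider the unique-choice rule with $n\ge N$, or the one-seat lottery rule. A state that contains the classical game is of GHZ type after $s_0$ is applied to every qudit.*

*Proof.* For the unique-choice rule, take the profile $(s_0,s_0,s_1,\dots,s_{N-2})$. Players $3,\dots,N$ are alone with certainty and players 1 and 2 never are, so the outcomes of 1 and 2 always agree. Their joint distribution does not depend on the operations of the others. The same argument applies to every pair, so all outcomes agree when everyone plays $s_0$.

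For the lottery rule, the total payoff is the number of occupied restaurants. Its expectation is 1 when everyone plays $s_0$, so again all outcomes agree.

In both cases the rotated state is supported on the span of the vectors $|k\cdots k\rangle$. ∎

The common rotation $s_0$ can be absorbed into the strategy, so we work with states of GHZ type from now on.

Suppose Alice plays $Q$ and the others play $M$. Since $\rho$ is invariant under permutations of the players, her payoff is

$$\sum_a\sum_j\binom{N-1}{j}f(j)\,\mathrm{Tr}\Big[\rho\;Q_a\otimes M_a^{\otimes j}\otimes(I-M_a)^{\otimes(N-1-j)}\Big].$$

Put $m_{ak}=(M_a)_{kk}$. For $k\neq l$ we have $(I-M_a)_{kl}=-(M_a)_{kl}$, so the sum over $j$ collapses and gives

$$E(Q;M)=\sum_a\Big[\sum_k r_{kk}(Q_a)_{kk}\,b(m_{ak})+\Delta\sum_{k\ne l}r_{lk}(Q_a)_{kl}(M_a)_{kl}^{N-1}\Big]. \tag{3}$$

We write $E(M)=E(M;M)$. For each $k$, the numbers $(m_{ak})_a$ form a probability vector. The first term of (3) is therefore a classical payoff, and all interference is in the second.

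## 4 Optimal strategy

Define the unitary $U^-$ by

$$U^-_{ak}=n^{-1/2}\,\omega^{ak}\,e^{2\pi ik/(nN)}.$$

**Theorem 2.** *Assume (A) or (B), and let the players share $\mathrm{GHZ}_d$ for any $d$.*

1. *Every strategy satisfies $E(M)\le E^*$.*
2. *For $d=n$, the value $E^*$ is attained by $H/\sqrt n$ if $\Delta\ge0$ and $H\in\mathrm{BH}(n,N)$. It is attained by $U^-$ if $\Delta<0$ and $\gcd(n,N)>1$. In particular, $E^*$ is the exact optimum whenever $n$ divides $N$.*
3. *The strategies in part 2 are Nash equilibria against all measurements. If $\Delta>0$, the equilibria are strict.*
4. *If $\Delta>0$ and $d=n$, every strategy attaining $E^*$ is the measurement defined by a matrix in $\mathrm{BH}(n,N)$.*

Part 2 is a short calculation. For a flat unitary $U$, equation (3) reads

$$E=E^c+\frac{\Delta}{n}\sum_a\Big(\Big|\sum_kU_{ak}^N\Big|^2-n^{1-N}\Big).$$

For a Butson matrix the squared modulus is $n^{2-N}$. For $U^-$ the inner sum is proportional to $\sum_k\omega^{(aN+1)k}$. This vanishes, because $aN+1\not\equiv0\pmod n$ when $\gcd(n,N)>1$. Both cases give (1).

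We prove parts 1 and 4 in Sections 4.1 and 4.2, and part 3 in Section 4.3.

### 4.1 Bounding the interference

On $[0,\tfrac12]$ set

$$\psi_+(m)=m^{N-1}y,\qquad \psi_-(m)=m^N.$$

Extend both to $C^1$ functions on $[0,1]$ by

$$\psi_\pm(m)+\psi_\pm(1-m)=2(my)^{N/2}. \tag{4}$$

**Lemma 3.** *If $0\preceq X\preceq I$ has diagonal entries $m_k$, then*

$$-\sum_k\psi_-(m_k)\le\sum_{k\ne l}X_{kl}^N\le\sum_k\psi_+(m_k).$$

*Proof.* For the upper bound, write $\psi_+=myW$. Here $W=m^{2\nu}$ for $m\le\frac12$, and

$$W=m^{2\nu}-(m^\nu-y^\nu)^2=2(my)^\nu-y^{2\nu}\ge y^{2\nu}\quad\text{for } m\ge\tfrac12 .$$

We claim that $2|X_{kl}|^{2\nu}\le W(m_k)+W(m_l)$. If $m_k$ and $m_l$ lie on the same side of $\frac12$, this follows from (2) and the arithmetic-geometric mean inequality.

If $m_k\le\frac12<m_l$, put $\mu=\min\{m_k,y_l\}$. By (2), $|X_{kl}|^2\le\mu m_l$. Since $\mu\le y_l\le m_l$,

$$2|X_{kl}|^{2\nu}\le\mu^{2\nu}+m_l^{2\nu}-(m_l^\nu-\mu^\nu)^2\le W(m_k)+W(m_l).$$

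This proves the claim. Multiply it by $|X_{kl}|^2/2$ and sum over $k\ne l$. The last inequality in (2) then gives the upper bound.

For the lower bound, let $\tau_k=1$ if $m_k\le\frac12$, and $\tau_k=(y_k/m_k)^{N/2}$ otherwise. The Schur product theorem gives $\sum_{k,l}\tau_k\tau_lX_{kl}^N\ge0$. Hence

$$-\sum_{k\ne l}X_{kl}^N\le\sum_k\tau_k^2m_k^N+\sum_{k\ne l}(1-\tau_k\tau_l)|X_{kl}|^N .$$

Now $1-\tau_k\tau_l\le(1-\tau_k)+(1-\tau_l)$, and (2) gives $\sum_{l\ne k}|X_{kl}|^N\le(m_ky_k)^{N/2}$. The right-hand side is therefore at most

$$\sum_k\big[\tau_k^2m_k^N+2(1-\tau_k)(m_ky_k)^{N/2}\big]=\sum_k\psi_-(m_k).\qquad∎$$

Let $\sigma$ be the sign of $\Delta$ (either sign if $\Delta=0$), and put

$$\Phi(m)=m\,b(m)+|\Delta|\,\psi_\sigma(m).$$

Then $n\Phi(1/n)=E^*$. For $\mathrm{GHZ}_d$, equation (3) and Lemma 3 give

$$E(M)\le\frac1d\sum_k\sum_a\Phi(m_{ak}). \tag{5}$$

What remains is an optimization over a single probability vector.

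### 4.2 Optimality of uniform choices

**Lemma 4.** *Assume (A) or (B). Every probability vector $(p_0,\dots,p_{n-1})$ satisfies*

$$\sum_ap_ab(p_a)\le E^c,\qquad \sum_a\Phi(p_a)\le E^* .$$

*If $\Delta>0$, the second inequality is strict unless $p$ is uniform.*

*Proof under (B).* We have $m\,b(m)=\frac1N\sum_K\binom NKF(K)m^Ky^{N-K}$. Therefore

$$(mb)''=-(N-1)\sum_{j=0}^{N-2}\delta_j\,m^jy^{N-2-j},$$

where

$$\delta_j=\binom{N-2}{j}\big(2F(j+1)-F(j)-F(j+2)\big)\ge0.$$

So $mb$ is concave, which gives the first inequality and settles the case $\Delta=0$. Comparing leading coefficients gives $N\Delta=\sum_j(-1)^{N-1-j}\delta_j$.

Let $m\le\frac12$. If $\Delta<0$, we use $\sum_j\delta_j\ge N|\Delta|$ to get

$$(mb)''\le-N(N-1)|\Delta|\,m^{N-2}=-|\Delta|\psi_-''.$$

If $\Delta>0$, we use $\sum_{j\le N-3}\delta_j\ge N\Delta$ to get $(mb)''\le-N(N-1)\Delta\,m^{N-3}y$, while $\psi_+''=(N-1)m^{N-3}(Ny-2)$. Thus $\Phi$ is concave on $[0,\frac12]$, strictly if $\Delta>0$.

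By (4) and the concavity of $mb$, we also have

$$\Phi(m)+\Phi(1-m)\le2\Phi(\tfrac12), \tag{6}$$

with strict inequality for $m\ne\frac12$.

Suppose that one coordinate, say $p_0$, equals $\frac12+\varepsilon$ with $\varepsilon>0$. Then $p_1\le\frac12-\varepsilon$. By (6) and concavity,

$$\Phi(p_0)-\Phi(\tfrac12)\le\Phi(\tfrac12)-\Phi(\tfrac12-\varepsilon)\le\Phi(p_1+\varepsilon)-\Phi(p_1).$$

The first step is strict when (6) is. Moving $\varepsilon$ from $p_0$ to $p_1$ therefore does not decrease the sum, and it puts all coordinates in $[0,\frac12]$. Jensen's inequality finishes the proof. ∎

*Proof under (A).* Put $t=1/n\le1/N$. We treat the unique-choice rule first and then reduce every other rule to it.

**Step 1: three special functions.** We show that $\sum_a\varphi(p_a)\le n\varphi(t)$ for each of

$$\varphi_0=my^{N-1},\qquad g=\varphi_0+m^{N-1}y,\qquad \varphi_-=\varphi_0+\psi_-\quad(\text{the last for }N\ge4).$$

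It suffices that $\varphi$ lies below its tangent $L$ at $t$.

*(a) The function $\varphi_0$.* It is concave on $[0,1/N]$ and has its maximum at $1/N$. So $L$ has non-negative slope and lies above $\varphi_0$.

*(b) The function $g$.* We have

$$g''=(N-1)y^{N-2}\big[-2+(N-2)(u+u^{N-3})-2u^{N-2}\big].$$

For $N=3$ the bracket is negative. For $N\ge4$ it starts at $-2$ and is strictly increasing for $0\le u\le1$. So there is $m_0\in(0,\frac12]$ such that $g$ is strictly concave on $[0,m_0]$ and convex on $[m_0,\frac12]$.

Since $g(m)=g(1-m)$, we have $g'(\frac12)=0$, and so $g'\le0$ on $[m_0,\frac12]$. On the other hand,

$$g'(t)=(1-t)^{N-2}(1-Nt)+t^{N-2}(N-1-Nt)>0 .$$

Hence $t<m_0$ and $L$ is increasing. It follows that $g<L$ on $[0,\frac12]\setminus\{t\}$, and by symmetry on $[\frac12,1]$. The inequality for $g$ is thus strict unless $p$ is uniform.

The formula for $W$ shows that $\varphi_0+\psi_+\le g$, with equality at $t$. So the same conclusion holds for $\varphi_0+\psi_+$.

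*(c) The function $\varphi_-$.* On $[0,\frac12]$ it equals $h=my^{N-1}+m^N$, and

$$h''=(N-1)y^{N-2}\big[-2+(N-2)u+Nu^{N-2}\big].$$

The bracket increases with $u$ and is negative at $u=1/(N-1)$. So $h$ is first concave, on an interval containing $[0,1/N]$, and then convex. Also $h'(t)>0$.

Put $\eta=\frac1N(1-\frac1N)^{N-1}>\frac1{eN}$. For $m\ge\frac12$ we have $L(m)\ge L(1/N)\ge h(1/N)>\eta$, while

$$\varphi_-(m)=y^{N-1}(1-2y)+2(my)^{N/2}\le2^{1-N}(\eta+1). \tag{7}$$

If $N\ge5$, then $2^{N-1}-1>eN$, so the bound in (7) is below $\eta$. Thus $\varphi_-<L$ on $[\frac12,1]$. In particular $h(\frac12)<L(\frac12)$, and the concave-convex shape of $h$ gives $h\le L$ on $[0,\frac12]$.

If $N=4$, then $h=m-3m^2+3m^3$ and

$$h-L=3(m-t)^2(m-1+2t)\le0\quad\text{on }[0,\tfrac12].$$

On $[\frac12,1]$, (7) gives $\varphi_-<\frac17$. For $n\ge5$ this is enough, since

$$L(\tfrac12)=\tfrac18+3(\tfrac12-t)^2(\tfrac12-2t)\ge\tfrac{19}{125}>\tfrac17 .$$

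For $n=4$, only vectors with a coordinate above $\frac12$ remain. Their other three coordinates sum to less than $\frac12$. The tangent to $h$ at $\frac16$ is increasing and lies above $h$ on $[0,\frac12]$, so these three contribute at most $3h(\frac16)=\frac7{24}$. The total is below $\frac17+\frac7{24}<\frac7{16}=4h(\frac14)$.

**Step 2: decomposition into thresholds.** Fix $p$. For a continuous function $v$ put

$$\Gamma(v)=\sum_ap_a\int_t^{p_a}v(m)\,dm .$$

The functional $\Gamma$ is linear and has the following sign property:

$$v\le0\text{ on }(0,t)\ \text{ and }\ v\ge0\text{ on }(t,1)\quad\Longrightarrow\quad\Gamma(v)\ge0. \tag{8}$$

For $1\le c\le N-1$ define

$$w_c=(N-1)m^{c-1}y^{N-1-c}=u^{c-1}w_1,\qquad \gamma_c=\binom{N-2}{c-1}\big(f(c-1)-f(c)\big)\ge0 ,$$

and let $\chi_\pm=(\psi_\pm/m)'$. Differentiating $b$ gives $-b'=\sum_c\gamma_cw_c$, and comparing leading coefficients gives $\Delta=\sum_c(-1)^{N-c}\gamma_c$. Therefore

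$$E^c-\sum_ap_ab(p_a)=\sum_c\gamma_c\Gamma(w_c),\qquad E^*-\sum_a\Phi(p_a)=\sum_c\gamma_c\Gamma(w_c)-|\Delta|\,\Gamma(\chi_\sigma). \tag{9}$$

In this notation, Step 1 gives three facts:

- $\Gamma(w_1)\ge0$;
- $\Gamma(w_1-\chi_+)\ge0$, strictly for non-uniform $p$;
- $\Gamma(w_1-\chi_-)\ge0$ if $N\ge4$.

Let $u_0=1/(n-1)<1$ be the value of $u$ at $m=t$. Applying (8) to $w_c-u_0^{c-1}w_1$ shows that $\Gamma(w_c)\ge0$ for every $c$. This proves the first inequality of the lemma and settles $\Delta=0$.

Now let $\Delta\neq0$. The $\gamma_c$ with $(-1)^{N-c}=\sigma$ sum to at least $|\Delta|$. By (9), it is enough to prove

$$\Gamma(w_c-\chi_\sigma)\ge0\quad\text{whenever }(-1)^{N-c}=\sigma, \tag{10}$$

with strict inequality if $\sigma=+$ and $p$ is not uniform. The case $c=1$ is covered by Step 1.

**Step 3: comparison with $c=1$.** Let $c\ge2$. For $m\le\frac12$ we have $\chi_\sigma=\theta(u)w_1$, where

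$$\theta=u^{N-2}\quad(\sigma=-),\qquad \theta=\frac{(N-2)u^{N-3}-u^{N-2}}{N-1}\quad(\sigma=+).$$

On $(0,1]$ we have $0\le\theta\le u^{c-1}$. The second inequality is strict when $\sigma=+$, since then $c\le N-2$. Hence

$$\lambda=\frac{u_0^{c-1}-\theta(u_0)}{1-\theta(u_0)}$$

lies in $[0,1)$, and $\lambda>0$ when $\sigma=+$. We claim that

$$v=(w_c-\chi_\sigma)-\lambda(w_1-\chi_\sigma)$$

satisfies the hypothesis of (8).

For $m\le\frac12$ we have $v=w_1R(u)$, where $R=u^{c-1}-\lambda-(1-\lambda)\theta$. Here $R(u_0)=0$ and $R(1)\ge0$. Moreover,

$$u^{2-c}R'=(c-1)-(1-\lambda)\,u^{2-c}\theta' ,$$

where $u^{2-c}\theta'$ equals

$$(N-2)u^{N-1-c}\quad(\sigma=-),\qquad \frac{N-2}{N-1}\,u^{N-2-c}(N-3-u)\quad(\sigma=+).$$

If $\sigma=+$ and $c=N-2$, this quantity is less than $c-1$, so $R$ is increasing. In all other cases it is non-decreasing on $(0,1]$; for $\sigma=+$ this uses $N-2-c\ge2$ and $N\ge6$. Then $R$ is a concave function of $u^{c-1}$. Either way, $R\le0$ on $(0,u_0)$ and $R\ge0$ on $(u_0,1)$.

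For $m>\frac12$ we have $u>1$, so $w_c\ge w_1$ and $v\ge(1-\lambda)(w_1-\chi_\sigma)$. Differentiating the extension (4) gives

$$\frac{\chi_\sigma}{y^{N-2}}=u^{\nu-1}(N-2-Nu)+\begin{cases}N-1,&\sigma=+,\\ N/u+1/u^2,&\sigma=-.\end{cases}$$

The first term is at most $-2$ and the second at most $N+1$. So $\chi_\sigma\le(N-1)y^{N-2}=w_1$, and $v\ge0$.

This proves the claim, and (8) yields $\Gamma(w_c-\chi_\sigma)\ge\lambda\,\Gamma(w_1-\chi_\sigma)$. For $N\ge4$, Step 1 now gives (10), with the required strictness. For $N=3$ the only case is $c=2$ and $\sigma=-$, where $\lambda=0$. ∎

*Proof of Theorem 2, parts 1 and 4.* Part 1 follows from (5) and Lemma 4.

Suppose that $\Delta>0$, $d=n$ and $E(M)=E^*$. Lemma 4 forces $m_{ak}=1/n$ for all $a$ and $k$. Then

$$E(M)=E^c+\frac\Delta n\sum_a\sum_{k\ne l}(M_a)_{kl}^N,\qquad |(M_a)_{kl}|\le\frac1n .$$

Equality with $E^*$ forces every $n(M_a)_{kl}$ to be an $N$th root of unity. In a Gram representation of $M_a$, all the vectors are therefore parallel. So $(M_a)_{kl}=\overline{H_{ak}}H_{al}/n$ with $H_{ak}=n(M_a)_{0k}$. Finally, $\sum_aM_a=I$ says that $H^\dagger H=nI$. ∎

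As an example, take three players and $n\ge3$ restaurants under the unique-choice rule. Then $E^*=1-1/n$, against the classical $(1-1/n)^2$. With $\mathrm{GHZ}_n$ this value is reached exactly when $\mathrm{BH}(n,3)$ is non-empty. It is reached for $n=3^i6^j$ [13]. It is not reached when $3\nmid n$, nor for $n=15$ [14].

Even when part 2 does not apply, the bound is asymptotically sharp. Let $M'$ be a strategy from part 2 for $n'\le n$ restaurants. On $\mathrm{GHZ}_{n'}$, play $M_a=(n'/n)M_a'$ for $a<n'$ and $M_a=I/n$ otherwise. By (3), the advantage over $E^c$ is $(n'/n)^N$ times that of $M'$.

For fixed $N$ we can arrange $n'/n\to1$. If $\Delta<0$, take $n'=N\lfloor n/N\rfloor$. If $\Delta>0$, take $n'=p^i(2p)^j$ for an odd prime $p$ dividing $N$, or $n'=2^i12^j$ (real Hadamard matrices) if $N$ is even. Consecutive numbers of either form have ratios tending to 1, because the logarithms of the two generators are incommensurable. So for fixed $N$ and $f$, the optimal advantage is $(1-o(1))(E^*-E^c)$ as $n\to\infty$.

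### 4.3 Nash equilibrium

Let the other players apply a flat unitary $U$ to $\mathrm{GHZ}_n$, and let Alice use any measurement $Q$. Define unit vectors

$$|z_a\rangle=n^{(N-2)/2}\sum_kU_{ak}^{N-1}|k\rangle .$$

Since $\sum_a\mathrm{Tr}\,Q_a=n$, equation (3) becomes

$$E(Q;M)=E^c+\frac{\Delta}{n^{N-1}}\Big(\sum_a\langle z_a|Q_a|z_a\rangle-1\Big). \tag{11}$$

The sum lies between $0$ and $n$, so $E(Q;M)\le E^*$ for every $Q$. The strategies of part 2 earn $E^*$, so they are Nash equilibria.

For $U=H/\sqrt n$, the $|z_a\rangle$ form an orthonormal basis and $M_a=|z_a\rangle\langle z_a|$. The sum in (11) equals $n$ only if $Q=M$. For $\Delta>0$ the equilibrium is thus strict, which completes part 3. ∎

Neither this argument nor the calculation of part 2 uses (A) or (B). Hence, for *every* rule $f$ and every $n$ dividing $N$, there is an equilibrium with payoff $E^*$. For $n=2$ and the threshold $c=N/2-1$, this recovers the minority game payoffs $1/4$ for $N=4$ and $5/16$ for $N=6$ [3, 4].

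### 4.4 Adjusting entanglement and fidelity

First mix $\mathrm{GHZ}_d$, with weight $x$, with the maximally mixed state. On the noise component the players choose independently, with probabilities $\mathrm{Tr}\,M_a/d$, and by Lemma 4 they earn at most $E^c$. Against flat strategies, every deviation earns exactly $E^c$ on that component. The strategies of part 2 therefore remain optimal equilibria, with payoff $E^c+x(E^*-E^c)$. For three players and three restaurants under the unique-choice rule, this is the value $2(2+x)/9$ of [6].

Next we allow any state of GHZ type.

**Theorem 5.** *Let $\rho$ be of GHZ type, in any dimension, and let $M$ be any strategy.*

1. *For the unique-choice rule with $n\ge N$,*
$$E(M)\le\Big(1-\frac1n\Big)^{N-1}+\frac{n-1}{n^{N-1}} .$$
*For odd $N$ the right-hand side is $E^*$.*
2. *For the one-seat lottery rule, $E(M)\le E^*$ for all $N$ and $n$.*

*Proof.* Let $X=M_a$. From $|r_{lk}|^2\le r_{kk}r_{ll}$ and (2),

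$$|r_{lk}||X_{kl}|^N\le\tfrac12\big(r_{kk}m_k^{N-2}+r_{ll}m_l^{N-2}\big)|X_{kl}|^2 .$$

Summing, and using (2) again, gives

$$\Big|\sum_{k\ne l}r_{lk}X_{kl}^N\Big|\le\sum_kr_{kk}\,m_k^{N-1}y_k. \tag{12}$$

For the unique-choice rule we get $E(M)\le\sum_kr_{kk}\sum_ag(m_{ak})$. This is at most $ng(1/n)$ by Step 1(b), which proves part 1.

For the lottery rule, $Nm\,b(m)=1-y^N$ and $N\Delta=(-1)^{N-1}$. For odd $N$ we use (12). For even $N$ we use $\sum_{k,l}r_{lk}X_{kl}^N\ge0$, which follows from the Schur product theorem. This gives $E(M)\le\sum_kr_{kk}\sum_a\tilde\Phi(m_{ak})$, where

$$N\tilde\Phi=1-y^N+m^{N-1}y\quad(N\text{ odd}),\qquad N\tilde\Phi=1-y^N+m^N\quad(N\text{ even}).$$

On $[0,\frac12]$, $\tilde\Phi$ agrees with $\Phi$ and is concave. It also satisfies (6). Indeed $N\tilde\Phi(\frac12)=1$, and $N\tilde\Phi(m)+N\tilde\Phi(y)$ equals $2-(m-y)(m^{N-1}-y^{N-1})$ for odd $N$ and $2$ for even $N$. The end of the proof of Lemma 4 under (B) uses only these two properties, so $\sum_a\tilde\Phi(m_{ak})\le E^*$. ∎

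Now take $n=N$ and combine this with Proposition 1. No initial state that contains the classical game beats $E^*$, for odd $N$ under the unique-choice rule and for all $N$ under the one-seat lottery rule. In particular, the value $2/3$ of [6] cannot be improved within that model.

For even $N$ under the unique-choice rule, the restriction to maximal entanglement in Theorem 2 cannot be dropped. Take $N=n=6$ and $d=4$, with basis labels $k=(i,j)\in\{0,1\}^2$. Use the pure state with amplitudes $x_i/\sqrt2$ on $|k\cdots k\rangle$, where $x_0,x_1$ are real and $x_0^2+x_1^2=1$. Put

$$P=\frac16\begin{pmatrix}1&\sqrt5\\ \sqrt5&5\end{pmatrix},\qquad M_0=P\otimes I,\qquad M_a=\frac{I-P}{5}\otimes\begin{pmatrix}1&\zeta_a\\ \bar\zeta_a&1\end{pmatrix}\quad(1\le a\le5).$$

Here the $\zeta_a$ are $e^{i\pi/6}$ times $1,\,-1,\,1,\,e^{2\pi i/3},\,e^{4\pi i/3}$. They sum to zero, so $M$ is a measurement.

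Since $\zeta_a^6=-1$, we have $\sum_{k,l}r_{lk}(M_a)_{kl}^6=0$ for $a\ge1$. Equation (3) then gives

$$6^6E(M)=18755\,x_0^2+Ax_1^2-250\,x_0x_1,\qquad A>6^5\Big(\frac{29}{30}\Big)^5>6480 .$$

Since $6^6E^*=18756$, the choice $x_1=-x_0/100$ yields

$$6^6\big(E(M)-E^*\big)>(-1-1.2276+2.5)\,x_0^2>0 .$$

So with general measurements, an unbalanced state can outperform every maximally entangled GHZ state.

## 5 Conclusions

We have found the exact optimal symmetric payoff of the GHZ protocol for $N$ players and $N$ restaurants, for every $N\ge3$ and every non-increasing payoff rule. It is given by (1) and is attained at a Nash equilibrium against all local measurements. The same formula is an upper bound for all $n\ge N$, and for all $n$ under lottery service. When $\Delta>0$, attaining it with $n$-level systems is equivalent to the existence of a Butson Hadamard matrix.

Under the unique-choice rule the quantum advantage is positive for every $N=n$, but it is at most $(N-1)/N^{N-1}$ for any state that contains the classical game. A substantial advantage for many players therefore requires giving up that condition, as the antisymmetric state does.

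Two questions remain open. One is the exact optimum when the matrices in part 2 of Theorem 2 are unavailable. The other is the exact optimum over unbalanced states for even $N$ under the unique-choice rule, for which Theorems 2 and 5 give lower and upper bounds.
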